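\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Rigidity of the unstable foliation by an order argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Burniol Clotet: the strong unstable foliation of a transitive Anosov flow on a compact $3$-manifold determines the flow, up to topological conjugacy and a constant rescaling of time. The earlier proofs go through a renormalization and the classification of jointly integrable Anosov flows. We replace both by the intermediate value theorem, applied to the order of the plaques of one dense leaf.
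\end{abstract}

\section{Introduction}

How much of an Anosov flow can be recovered from its strong unstable foliation? The question goes back to Ratner's measurable rigidity theorem for horocyclic flows \cite{Ratner82}. Its topological version was settled for geodesic flows of compact negatively curved surfaces by Marcus \cite{Marcus83} and Abe \cite{Abe95}. Together with Otal's theorem \cite{Otal90}, their work shows that the horocyclic foliation determines the surface up to homothety.

An \emph{equivalence} between two foliations is a homeomorphism carrying each leaf of the first onto a leaf of the second. The purpose of this article is to give a simpler proof of the following result.

\begin{theorem}[Burniol Clotet \cite{BC25}]\label{main}
Let $M$ be a compact $3$-manifold with two transitive $C^1$ Anosov flows $f_t$ and $g_t$. If there is an equivalence $\phi$ from the strong unstable foliation of $f_t$ to that of $g_t$, then there are $\lambda>0$ and a homeomorphism $\psi$ of $M$ such that $\psi\circ f_t=g_{\lambda t}\circ\psi$ for all $t\in\R$.
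\end{theorem}

The main difficulty is to show that, for mixing flows, $\phi$ also matches the center unstable foliations. In \cite{BC25} this is done by contradiction. A displacement in the stable direction is renormalized, in the parametrization given by the Margulis measures, until it produces in the limit a surface foliated by stable and unstable arcs. This joint integrability is spread to the whole manifold, and then excluded by Plante's classification of jointly integrable flows \cite[Theorem 3.7]{Plante72}. Gogolev \cite{Gogolev26} gave a version of this scheme that needs no Margulis measures, and extended the theorem to higher-dimensional flows with one-dimensional stable bundle.

We argue directly, without renormalization or joint integrability. In a small box, the center unstable plaques are linearly ordered. Each of them contains at most one plaque of a given unstable leaf, since otherwise there would be a very short periodic orbit. Hence the plaques of one leaf cannot overtake each other under an isotopy that preserves the unstable foliation. If the leaf is dense, the isotopy must preserve the whole order, and with it the center unstable foliation. This observation, which is Step~1 of Proposition \ref{key}, is the new ingredient.

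The remaining ideas are known. Step~2 is the usual expansiveness argument for a map that commutes with a hyperbolic system. The construction of $\lambda$ in Step~3 and the formula $\psi=\lim g_{-\lambda T}\circ\phi\circ f_T$ come from \cite{Abe95} and are used in \cite{BC25,Gogolev26}. As in \cite{BC25}, constant time suspensions are treated separately. Apart from basic stable manifold theory, we rely only on the two classical Theorems \ref{plante} and \ref{franks}, both of which are also quoted in \cite{BC25}.

\section{Background}

Throughout, $M$ is a compact connected Riemannian $3$-manifold without boundary, with distance $d$. Let $g_t$ be a $C^1$ Anosov flow on $M$; see \cite{FH19} for the standard theory. Its strong stable and strong unstable leaves are the curves
\begin{align*}
W^s(x)&=\{y : d(g_tx,g_ty)\to0 \text{ as } t\to+\infty\},\\
W^u(x)&=\{y : d(g_tx,g_ty)\to0 \text{ as } t\to-\infty\}.
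\end{align*}
They form two continuous invariant foliations. From now on, \emph{leaf} means strong unstable leaf. The length distance $d^u\ge d$ on a leaf is complete, and there are $C,a>0$ such that
\begin{equation}\label{contraction}
d^u(g_{-t}x,g_{-t}y)\le Ce^{-at}\,d^u(x,y)\qquad\text{for } y\in W^u(x),\ t\ge0 .
\end{equation}
The same estimate holds for $g_t$ along $W^s$. We write $W^s_\varepsilon(x)$ and $W^u_\varepsilon(x)$ for the open balls of the length distances, and add a subscript $f$ or $g$ when two flows are present.

\begin{theorem}[Local product structure, see \cite{Bowen72,FH19}]\label{product}
For every small $\varepsilon>0$ there is $\delta>0$ with the following property. If $d(x,y)<\delta$, there is exactly one pair consisting of a point $[x,y]$ and a time $\tau(x,y)\in(-\varepsilon,\varepsilon)$ such that
\[
[x,y]\in W^s_\varepsilon(x)\cap W^u_\varepsilon\bigl(g_{-\tau(x,y)}\,y\bigr).
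\]
This pair depends continuously on $(x,y)$.
\end{theorem}

This gives coordinates $(s,u,c)$ near any point $p$: move a signed length $s$ along $W^s(p)$, then a signed length $u$ along a leaf, and then flow for time $c$. For small $r$, they identify $(-r,r)^3$ homeomorphically with an open neighborhood of $p$, the \emph{box} of radius $r$ at $p$. The level sets of $s$ are the center unstable plaques, or \emph{$cu$-plaques}. The level sets of $(s,c)$ are arcs of leaves, called \emph{$u$-plaques}. We record three standard facts.

\begin{enumerate}
\item[(F1)] \emph{If a connected subset of a box is contained in one leaf, then it is contained in one $u$-plaque.} Indeed, a leaf contains only countably many $u$-plaques of the box, so $(s,c)$ maps the subset to a countable connected subset of $\R^2$.

\item[(F2)] \emph{An equivalence of strong unstable foliations is uniformly continuous for the distances $d^u$.} To see this, cover the target by small boxes. Every short enough arc of a leaf is mapped into one of them, hence into a $u$-plaque by (F1). By subdividing arcs, it follows that pairs at bounded $d^u$-distance are sent to pairs at bounded $d^u$-distance.

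\item[(F3)] \emph{Let $d(x,y)<\delta$. If $v$ is close enough to $0$, and $y'$ is close enough to $y$ in a $cu$-plaque through $y$, then $[g_vx,y']=g_v[x,y]$.} Indeed, write $y'=g_cz$ with $c$ small and $z$ in the $u$-plaque of $y$. As the balls are open, the point $g_v[x,y]$ and the time $\tau(x,y)+c-v$ satisfy the condition of Theorem \ref{product} for $(g_vx,y')$.
\end{enumerate}

The next theorem separates the two cases of the proof. The one after it is used only for suspensions.

\begin{theorem}[{Plante \cite[Theorem 1.8]{Plante72}}]\label{plante}
For a transitive Anosov flow, either every strong unstable leaf is dense and the flow is topologically mixing, or the flow is the suspension, with constant return time, of an Anosov diffeomorphism of a compact $C^1$ hypersurface.
\end{theorem}

\begin{theorem}[Franks \cite{Franks70}]\label{franks}
A transitive Anosov diffeomorphism of a closed connected surface is topologically conjugate to a hyperbolic automorphism of $\T^2$.
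\end{theorem}

\section{Proof of the rigidity}

Let $f_t$, $g_t$ and $\phi$ be as in Theorem \ref{main}. Both $\phi$ and $\phi^{-1}$ send dense leaves to dense leaves. By Theorem \ref{plante}, either both flows have dense leaves or both are constant time suspensions.

\subsection{Topologically mixing flows}

We begin with a lemma that holds for any Anosov flow $g_t$ on $M$.

\begin{lemma}\label{short}
There is $\rho>0$ such that $g_tL\ne L$ for every leaf $L$ and every $0<|t|<\rho$. Consequently, in a box of radius less than $\rho/2$, two points of the same leaf with the same coordinate $s$ lie in the same $u$-plaque.
\end{lemma}

\begin{proof}
Since $M$ is compact and the flow has no fixed point, the periods of closed orbits have a lower bound $\rho>0$. Suppose that $g_tL=L$ with $t\neq0$. By \eqref{contraction}, an iterate of $g_{-|t|}$ is a contraction of the complete space $L$. Its unique fixed point is fixed by $g_{-|t|}$, so $|t|\ge\rho$.

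If the points $(s,u,c)$ and $(s,u',c')$ both lie in $L$, then $g_{-c}L$ and $g_{-c'}L$ are both the leaf through $(s,0,0)$. As $|c-c'|<\rho$, we get $c=c'$.
\end{proof}

From now on, the constant $\varepsilon$ of Theorem \ref{product} and the radii of all boxes are less than $\rho/3$. The following proposition is the heart of the proof. All leaves, boxes and brackets in it are those of $g_t$.

\begin{proposition}\label{key}
Suppose that $g_t$ has a dense leaf $L$. Let $k_t$ be a continuous flow on $M$ that sends leaves onto leaves. Then there are $\lambda\in\R$ and $\eta>0$ such that
\[
g_{-\lambda t}\,k_t\,x\in W^u_\varepsilon(x)\qquad\text{for all } x\in M,\ |t|\le\eta .
\]
\end{proposition}

\begin{proof}
Choose finitely many triples $U_1\subset U_2\subset U_3$ of concentric boxes, with strictly increasing radii, such that the boxes $U_1$ cover $M$. Choose $\eta>0$ so that, for $|t|\le\eta$, we have $d(x,k_tx)<\delta$ for every $x$, and $k_tU_1\subset U_2$ and $k_tU_2\subset U_3$ for every triple. In the rest of the proof, $|t|\le\eta$.

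\medskip
\noindent\textit{\textbf{Step 1.} The map $k_t$ sends each $cu$-plaque of $U_1$ into a $cu$-plaque of $U_2$.}
\smallskip

Let $x,y\in L\cap U_1$ with $s(x)<s(y)$, and suppose that $s(k_tx)=s(k_ty)$ for some $t$. The points $k_tx$ and $k_ty$ belong to the leaf $k_tL$, so by Lemma \ref{short} they lie in one $u$-plaque $I$ of $U_2$. Then $k_{-t}I$ is a connected subset of $L\cap U_3$ containing $x$ and $y$, and (F1) gives $s(x)=s(y)$, which is false. Thus $s(k_ty)-s(k_tx)$ never vanishes on $[-\eta,\eta]$. By the intermediate value theorem,
\[
s(k_tx)<s(k_ty)\qquad\text{for all } |t|\le\eta .
\]

Now let $x,y$ be any points of $U_1$ with $s(x)=s(y)$. Since $L$ is dense, there are sequences $x_n\to x$ and $y_n\to y$ in $L\cap U_1$ with $s(x_n)<s(x)<s(y_n)$. Passing to the limit in the inequality above, we get $s(k_tx)\le s(k_ty)$. Exchanging $x$ and $y$ gives equality.

\medskip
\noindent\textit{\textbf{Step 2.} For every $x\in M$ we have $[x,k_tx]=x$.}
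\smallskip

Fix $t$ and put $\sigma(x)=[x,k_tx]\in W^s_\varepsilon(x)$. Given $x$, take a box $U_1$ containing it. For $v$ near $0$, the point $g_vx$ is in the $cu$-plaque of $x$, so $k_tg_vx$ is in the $cu$-plaque of $k_tx$ by Step~1. Hence (F3) gives $\sigma(g_vx)=g_v\sigma(x)$ for $v$ near $0$. As this holds at every point, the map $v\mapsto g_v\sigma(g_{-v}x)$ is locally constant on $\R$, and therefore constant. So for every $v\ge0$,
\[
\sigma(x)=g_v\sigma(g_{-v}x)\in g_vW^s_\varepsilon(g_{-v}x)\subset W^s_{C\varepsilon e^{-av}}(x).
\]
Letting $v\to+\infty$, we find $\sigma(x)=x$.

\medskip
\noindent\textit{\textbf{Step 3.} There is $\lambda\in\R$ such that $\tau(x,k_tx)=\lambda t$ for all $x$ and $t$.}
\smallskip

Write $\tau=\tau(x,k_tx)$. Step~2 says that $g_{-\tau}k_tx\in W^u_\varepsilon(x)$, so this step will finish the proof. In particular, $k_tW^u(x)=g_\tau W^u(x)$. By Lemma \ref{short}, at most one $\tau\in(-\varepsilon,\varepsilon)$ satisfies this equation. Hence $x\mapsto\tau(x,k_tx)$ is constant on $L$, and by continuity on $M$. Call its value $\theta(t)$.

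If $t,t',t+t'\in[-\eta,\eta]$, then $g_{\theta(t+t')}L=k_tk_{t'}L=g_{\theta(t)+\theta(t')}L$. Since $3\varepsilon<\rho$, Lemma \ref{short} yields $\theta(t+t')=\theta(t)+\theta(t')$. Being continuous, $\theta$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when the leaves are dense]
Take $C$ and $a$ so that \eqref{contraction} holds for both flows. Apply Proposition \ref{key} to $k_t=\phi\circ f_t\circ\phi^{-1}$, and consider the homeomorphisms
\[
\phi_T=g_{-\lambda T}\circ\phi\circ f_T,\qquad T\in\R .
\]
For $|t|\le\eta$ and all $x$, the proposition gives $d^u_g(\phi_tx,\phi x)<\varepsilon$. Applying (F2) to $\phi^{-1}$ and setting $y=\phi_tx$, we also get $d^u_f(\phi^{-1}y,\phi_t^{-1}y)\le K$ for all $y$, with $K$ independent of $y$ and $t$. Since $\phi_{T+t}=g_{-\lambda T}\circ\phi_t\circ f_T$, it follows from \eqref{contraction} that, for $|t|\le\eta$ and all $x$,
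\begin{align}
d^u_g(\phi_{T+t}\,x,\phi_T\,x)&\le C\varepsilon\, e^{-a\lambda T} &&\text{if } \lambda T\ge0,\label{direct}\\
d^u_f(\phi_{T+t}^{-1}\,x,\phi_T^{-1}x)&\le CK e^{-aT} &&\text{if } T\ge0.\label{inverse}
\end{align}

We claim that $\lambda>0$. If $\lambda=0$, then $f_t$ fixes each of its leaves for $|t|\le\eta$, against Lemma \ref{short}. If $\lambda<0$, summing \eqref{direct} in steps of length $\eta$ gives a constant $R$ with $d^u_g(\phi_Tx,\phi x)\le R$ for all $x$ and all $T\le0$. For $y\in W^u_f(x)$ and $T\le 0$ we then have
\[
d^u_g(\phi x,\phi y)\le 2R+d^u_g(\phi_Tx,\phi_Ty)\le 2R+C\,d^u_g(\phi f_Tx,\phi f_Ty).
\]
The last term tends to $0$ as $T\to-\infty$, by \eqref{contraction} and (F2). So all leaves of $g_t$ have $d^u_g$-diameter at most $2R$, which is impossible because $g_t$ expands them.

As $\lambda>0$, summing \eqref{direct} and \eqref{inverse} shows that $\phi_T$ and $\phi_T^{-1}$ both converge uniformly when $T\to+\infty$. The two limits are continuous and inverse to each other, so $\psi=\lim\phi_T$ is a homeomorphism. In the limit, the identity $\phi_T\circ f_t=g_{\lambda t}\circ\phi_{T+t}$ becomes $\psi\circ f_t=g_{\lambda t}\circ\psi$, for every $t\in\R$.
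\end{proof}

\subsection{Constant time suspensions}

For a hyperbolic matrix $A\in GL_2(\Z)$ with expanding eigenline $E_A$, let $M_A$ be the quotient of $\T^2\times\R$ by $(x,t+1)\sim(Ax,t)$, with the flow that translates the second coordinate. Its leaves are the sets $(x+E_A)\times\{t\}$. Since $E_A$ has irrational slope, their closures are the fibers of the bundle $M_A\to\R/\Z$.

\begin{proof}[Proof of Theorem \ref{main} for constant time suspensions]
Passing to a component of each cross-section and its first return map, we may assume that the sections are connected. By Theorem \ref{franks}, after positive constant rescalings of time, $f_t$ and $g_t$ are topologically conjugate to the flows on some $M_A$ and $M_B$. These operations preserve leaves, so we may regard $\phi$ as an equivalence $M_A\to M_B$. It suffices to find $P\in GL_2(\Z)$ with $PA=BP$, for then $(x,t)\mapsto(Px,t)$ induces a conjugacy.

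The map $\phi$ sends closures of leaves to closures of leaves, that is, fibers to fibers. It therefore covers a homeomorphism of $\R/\Z$, of degree $n=\pm1$, and lifts to a homeomorphism of $\T^2\times\R$ of the form
\[
(x,t)\mapsto(\Phi_t(x),b(t)),\qquad\text{with}\quad b(t+1)=b(t)+n,\quad B^n\circ\Phi_{t+1}=\Phi_t\circ A .
\]
The homeomorphisms $\Phi_t$ are homotopic to one another, so they induce the same matrix $P\in GL_2(\Z)$ on $\pi_1(\T^2)$. Thus $B^nP=PA$.

It remains to see that $n=1$. A lift of $\Phi_0$ to $\R^2$ sends $E_A$ into the preimage of a leaf, which is a countable union of lines parallel to $E_B$. By connectedness it sends $E_A$ into one of these lines. The lift is at bounded distance from $P$, so $PE_A=E_B$. Hence $B^n=PAP^{-1}$ expands $E_B$, which forces $n=1$.
\end{proof}

\end{document}
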